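# On the Computability of Program Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when the observational distance between higher-order programs can be computed. The language is the terminating, sum-free core of Fuzz, with rational grades. We first show that, when numbers range over $[0,1]$, the distance is computable to any precision at every type with finite grades, whatever its order. Indeed, one can compute a finite set of programs that approximates all programs of the type. This yields an effectively presented fully abstract model in compact metric spaces, and a complete finitary proof system for distances. We then show that the result is sharp. If infinite grades are allowed, or if numbers range over the whole real line, it is undecidable whether a distance is $0$ or at least $1$. Observational equivalence is undecidable even where the distance is computable.

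## 1 Introduction

Observational equivalence is easy to define and hard to use, because it quantifies over all contexts. The full abstraction problem asks for a model that removes this quantifier. For PCF, such models come from games [1, 10] and from Kripke logical relations [16]. Jung and Stoughton [11] proposed a stricter test of success: on finite types, the model should be *effectively presentable*. Loader [13] proved that no model passes it. Decidability at all orders is known for much weaker calculi, such as unary PCF [12] and the minimal models [17].

For programs that compute with real numbers, one often wants a distance instead of an equivalence. The standard language for this purpose is Fuzz [18], whose graded types bound the sensitivity of a program to each input. There are three main ways to reason about distances in such languages.

- Logical relations [18], applicative distances [9] and trace distances [4] replace contexts by arguments. They still quantify over all programs of the argument type.
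- Denotational models interpret programs as non-expansive maps [2]. They also contain undefinable maps, and so give only upper bounds.
- Quantitative equational theories [14] derive upper bounds by rules. The graded theory of Dahlqvist and Neves [5] is complete for its class of models, which is a different property from capturing the observational metric.

The work closest to ours is that of Dal Lago, Hoshino and Pistone [6]. They compare these metrics, add one based on the geometry of interaction, and identify the observational metric with the logical one. They leave open the existence of a fully abstract model for their linear calculus, and ask for a quantitative equational theory for Fuzz. To our knowledge, no algorithm for the observational metric of a graded calculus at all orders has been given.

This paper settles the effective form of these questions for the terminating, sum-free core of Fuzz. Figure 1 shows the outcome. In the first column, Loader's obstruction remains for equivalence but disappears for distance.

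| | $[0,1]$, finite grades | $[0,1]$, all grades | $\mathbb R$, finite grades |
|---|---|---|---|
| Observational distance | computable | not approximable | not approximable |
| Effective fully abstract model | yes | no | no |
| Complete r.e. theory of upper bounds | yes | no | no |
| Observational equivalence | undecidable | undecidable | undecidable |

*Figure 1. Summary of Theorems 10, 14 and 17 and Corollary 15.*

The positive result does not come from the usual metric model, which is not fully abstract (Example 6). Nor does a finite grade bound the size of a term, since a budget can be divided among arbitrarily many calls. We show instead that definable maps are approximately closed under feedback. The order of calls can then be forgotten, and approximate definability becomes a linear programming problem. For the negative results, we show that the way a term divides its budget between two outputs simulates sequential computation, although every term is total.

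Section 2 fixes conventions, and Sections 3 and 4 present the language and its metric. Section 5 develops feedback, Section 6 gives the algorithm, and Section 7 derives the model and the proof system. Section 8 proves undecidability.

## 2 Preliminaries

By a *metric space* we mean an extended pseudo-metric space. A map is *non-expansive* if it does not increase distances. An *$\eta$-net* is a finite subset such that every point is within $\eta$ of one of its members. We put $0\cdot\infty=\infty\cdot0=0$.

A real-valued function of finite objects is *computable* if an algorithm approximates it by rationals to any requested precision. Recall that solvability over $\mathbb Q$ of a finite system of rational linear inequalities is decidable.

## 3 A Graded Programming Language

### 3.1 Syntax and Semantics

Let $J$ be $[0,1]$ or $\mathbb R$, and let $\mathrm{cl}:\mathbb R\to J$ send a number to the nearest point of $J$. A *grade* is a positive rational or $\infty$. Types are
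$$\sigma,\tau::=\mathbf R\mid\mathbf I\mid\sigma\otimes\tau\mid\sigma\mathbin{\&}\tau\mid\sigma\multimap\tau\mid{!}_r\tau ,$$
where $r$ is a grade. A type is *finitely graded* if $\infty$ does not occur in it.

An environment consists of declarations $x:_b\tau$, whose *budget* $b$ is a grade or $0$. Environments are added, scaled and compared budget by budget. The typing rules below are those of Core Fuzz [2] without sums, with $r,s$ ranging over grades. Terms come with their derivations.

$$\frac{x:_r\tau\in\Gamma\quad r\ge1}{\Gamma\vdash x:\tau}\qquad\frac{\Gamma\vdash M:\tau\quad\Gamma\le\Delta}{\Delta\vdash M:\tau}\qquad\frac{}{\Gamma\vdash *:\mathbf I}\qquad\frac{(c:\tau)\in S}{\Gamma\vdash c:\tau}$$

$$\frac{\Gamma,x:_1\sigma\vdash M:\tau}{\Gamma\vdash\lambda x.M:\sigma\multimap\tau}\qquad\frac{\Gamma\vdash M:\sigma\multimap\tau\quad\Delta\vdash N:\sigma}{\Gamma+\Delta\vdash MN:\tau}$$

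$$\frac{\Gamma\vdash M:\sigma\quad\Delta\vdash N:\tau}{\Gamma+\Delta\vdash(M,N):\sigma\otimes\tau}\qquad\frac{\Gamma\vdash M:\sigma_1\otimes\sigma_2\quad\Delta,x:_r\sigma_1,y:_r\sigma_2\vdash N:\tau}{r\Gamma+\Delta\vdash\mathbf{let}_r\,(x,y)=M\ \mathbf{in}\ N:\tau}$$

$$\frac{\Gamma\vdash M:\sigma\quad\Gamma\vdash N:\tau}{\Gamma\vdash\langle M,N\rangle:\sigma\mathbin{\&}\tau}\qquad\frac{\Gamma\vdash M:\tau_1\mathbin{\&}\tau_2}{\Gamma\vdash\pi_jM:\tau_j}$$

$$\frac{\Gamma\vdash M:\tau}{r\Gamma\vdash{!}M:{!}_r\tau}\qquad\frac{\Gamma\vdash M:{!}_s\sigma\quad\Delta,x:_{rs}\sigma\vdash N:\tau}{r\Gamma+\Delta\vdash\mathbf{let}_r\,{!}x=M\ \mathbf{in}\ N:\tau}$$

The signature $S$ is recursively enumerable. It contains the rational points of $J$, at type $\mathbf R$. Its other members are uniformly computable non-expansive functions of types $\phi\multimap\mathbf R$. Here $\phi$ is built from $\mathbf R$ by $\otimes$, $\&$ and ${!}_r$ with $r$ finite, which act on metrics by sum, maximum and scaling. We require $S$ to contain

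- $\max:\mathbf R\mathbin{\&}\mathbf R\multimap\mathbf R$, and
- the maps $\mathrm{cl}(a_0+\sum_ja_jx_j)$ with rational coefficients, in which $x_j$ has grade $|a_j|$.

Then $\min$ is definable too. Our results hold for every such $S$.

We interpret terms in sets: $\mathbf R$ is $J$, both products are cartesian, $\multimap$ is the full function space, and ${!}_r$ is ignored. The *value* of a term is its denotation. We write $D_\tau$ for the set of values of closed terms of type $\tau$. These sets are non-empty, and
$$D_{\sigma\otimes\tau}=D_{\sigma\mathbin{\&}\tau}=D_\sigma\times D_\tau,\qquad D_{{!}_r\tau}=D_\tau .$$
For $\Gamma\vdash M:\tau$ and a tuple $\gamma\in D_\Gamma$ of definable values, $M\gamma\in D_\tau$ is the value of $M$ at $\gamma$.

A variable of budget $0$ does not occur in the term. If $\Gamma,x:_r\sigma\vdash M:\tau$ and $\Delta\vdash N:\sigma$, we write $M[N/x]$ for $\mathbf{let}_1\,{!}x={!}N\ \mathbf{in}\ M$, which has environment $\Gamma+r\Delta$.

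The value of a closed term of type $\mathbf R$ is computable. To see this, erase the grades and normalize in the simply typed $\lambda$-calculus with products. The result is a first-order expression over $S$.

### 3.2 Normal Forms

*Atoms* and *bundles* are the types
$$A::=\mathbf R\mid P\multimap Q\mid P\mathbin{\&}Q,\qquad P,Q::={!}_{r_1}A_1\otimes\dots\otimes{!}_{r_n}A_n\quad(n\ge0).$$
The monoidal laws are definable isomorphisms, as are
$${!}_r(\sigma\otimes\tau)\cong{!}_r\sigma\otimes{!}_r\tau,\qquad{!}_r{!}_s\tau\cong{!}_{rs}\tau,\qquad{!}_r\mathbf I\cong\mathbf I,\qquad\tau\cong{!}_1\tau .$$
They only rebracket tuples, and we treat them as identities. So every type is a bundle, and an environment is a bundle with named components. We write $wP$ for $P$ with its outer grades multiplied by $w$.

The atom $P\multimap Q$ has one *port*, $(P,Q)$. The atom $Q_1\mathbin{\&}Q_2$ has two, $(\mathbf I,Q_1)$ and $(\mathbf I,Q_2)$. For a port $l=(P_l,Q_l)$, we write $f\cdot_lp$ for the corresponding application or projection.

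*Normal forms* are the terms given by the following rules, in environments of atoms. The first two rules produce *normal values*, and the last two produce *computations*.

$$\frac{\Gamma\vdash M:\mathbf R}{\Gamma\Vdash M:\mathbf R}\ (\text{scalar})\qquad\frac{\Gamma,\vec x:P_l\Vdash E_l:Q_l\ \text{ for each port $l$ of }A\ne\mathbf R}{\Gamma\Vdash\langle\lambda\vec x.E_l\rangle_l:A}\ (\text{abs})$$

$$\frac{\Gamma_j\Vdash V_j:A_j\ \text{ for each }j\qquad\Gamma\ge\sum_jr_j\Gamma_j}{\Gamma\Vdash(V_1,\dots,V_n):\bigotimes_j{!}_{r_j}A_j}\ (\text{tuple})$$

$$\frac{\Delta\Vdash T:P_l\qquad\Xi,\vec y:wQ_l\Vdash E:Q\qquad\Gamma\ge\Xi+w(\Delta+1_f)}{\Gamma\Vdash\mathbf{let}_w\ \vec y=f\cdot_lT\ \mathbf{in}\ E:Q}\ (\text{call})$$

In (call), $T$ is a tuple, $l$ is a port of the variable $f$, and the *weight* $w$ is a grade. The environment $1_f$ gives budget $1$ to $f$ and $0$ to the other variables. Note that *every* term of type $\mathbf R$ is a normal value. We never look inside these scalar leaves.

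**Proposition 1.** *Every term has the same denotation as a computation with the same environment and type.*

*Proof.* We use hereditary substitution [19]. Normal forms are closed under adding variables and raising budgets. By $\eta$-expansion, a variable $x:_1A$ is denoted by a normal value. We prove two further closure properties.

(S) If $\Delta\Vdash V:A$ and $\Gamma,x:_sA\Vdash X$, then $X[V/x]$ is denoted by a normal form in $\Gamma+s\Delta$. It is a normal value or a tuple if $X$ is one.

(B) If $\Delta\Vdash E:P$ and $\Gamma,\vec y:wP\Vdash E':Q$, then binding $\vec y$ to $E$ in $E'$ is denoted by a computation in $\Gamma+w\Delta$.

Property (B) at $P$ follows from (S) at the atoms of $P$. Put the calls of $E$ first, with their weights multiplied by $w$, and substitute the final tuple of $E$ into $E'$.

We prove (S) by induction on $A$, and then on $X$. Scalars are closed under substitution. The other rules commute with substitution, except for a call $\mathbf{let}_w\ \vec y=x\cdot_lT\ \mathbf{in}\ E$. In that case $s\ge s_E+w(s_T+1)$, where $s_E$ and $s_T$ are the budgets of $x$ in $E$ and $T$.

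Substitute in $T$ and $E$ by the inner induction. Let $E_l$ be the body of $V$ at port $l$. Use (B) at $P_l$ to bind the new $T$ in $E_l$. Then use (B) at $Q_l$ to bind the result, with weight $w$, in the new $E$. Both bundles consist of atoms smaller than $A$. The environment $\Delta$ is used $s_E+w(s_T+1)\le s$ times.

The proposition now follows by induction on typing derivations. Constants, abstraction and additive pairing use (scalar), (abs) and (tuple). Application and projection bind their premises by (B) and make one call. The rules for $\otimes$ and ${!}$ use (B) and tuples of $\eta$-expanded variables. ∎

Outside its scalar leaves, a normal form mentions only atoms that occur in its environment or type. If these atoms are finitely graded, and the outer grades and budgets are finite, then all its weights and budgets are finite.

## 4 Logical Metric and Observational Metric

The *observational metric* on closed terms of type $\tau$ is
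$$d^{\mathrm{obs}}(M,N)=\sup\Big\{\tfrac1q\,\big|C[M/z]-C[N/z]\big|\ :\ z:_q\tau\vdash C:\mathbf R,\ q\in\mathbb Q_{>0}\Big\}.$$
Equivalently, we observe with non-expansive contexts at the types ${!}_r\mathbf R$. Open terms are compared by abstracting their variables.

The *logical metric* $d$ on $D_\tau$ is defined by induction on $\tau$. It is $|a-b|$ at $\mathbf R$ and $0$ at $\mathbf I$. It is the sum at $\otimes$, the maximum at $\&$, and is multiplied by $r$ at ${!}_r$. At function types,
$$d(f,g)=\sup_{x\in D_\sigma}d(fx,gx).$$
An environment is metrized as the corresponding bundle. The next three statements adapt results of [18] and [6].

**Lemma 2.** *If $\Gamma\vdash M:\tau$, then $d(M\gamma,M\gamma')\le d(\gamma,\gamma')$ for all $\gamma,\gamma'\in D_\Gamma$.*

*Proof.* Define $\hat d$ like $d$, except that $\hat d(f,g)$ is the least $r$ such that $\hat d(fx,gx')\le r+\hat d(x,x')$ for all definable $x,x'$. The inequality for $\hat d$ follows by a direct induction on typing derivations. In particular, $\hat d(x,x)=0$ for definable $x$.

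Then $\hat d=d$, by induction on types. At a function type, taking $x=x'$ gives $d\le\hat d$. Conversely, $\hat d(g,g)=0$ gives
$$d(fx,gx')\le d(fx,gx)+d(gx,gx')\le d(f,g)+d(x,x').\qquad∎$$

**Lemma 3.** *Let $x,x'\in D_\tau$, and let $t<d(x,x')$ be real. There is a term $z:_q\tau\vdash C:\mathbf R$, with $q\in\mathbb Q_{>0}$, such that $Cx-Cx'>qt$.*

*Proof.* If $t<0$, take a constant. Otherwise use induction on $\tau$. At $\mathbf R$, take $z$ or $1-z$. At $\&$ and $\multimap$, project or apply to a suitable closed term.

At ${!}_r\sigma$, choose a rational $0<s\le r$ such that $t/s$ is below the distance at $\sigma$. Take a test of budget $q$ for $t/s$, and unbox with multiplier $q/s$.

At $\otimes$, write $t=t_1+t_2$, with $t_j$ below the distance of the $j$-th components. Take tests $C_j$ with budgets $q_j$. Put $q=\frac12\min(q_1,q_2)$ and $C=\frac q{q_1}C_1+\frac q{q_2}C_2$. No clipping occurs. ∎

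**Proposition 4.** $d^{\mathrm{obs}}=d$.

*Proof.* Combine Lemmas 2 and 3. ∎

By Lemma 2, terms at distance $0$ are also indistinguishable by contexts of infinite budget. So observational equivalence is the relation $d=0$.

**Lemma 5.** *The two components of a definable map $\mathbf R\multimap\mathbf R\otimes\mathbf R$ have Lipschitz constants on $D_{\mathbf R}$ whose sum is at most $1$.*

*Proof.* The body of its normal form has the single variable $x:_1\mathbf R$, so it makes no calls. It is a pair of scalars that divide the budget of $x$. Apply Lemma 2. ∎

**Example 6.** Let $J=[0,1]$, and consider the term
$$\lambda h.\ \mathrm{cl}\big(h(1)_1-h(\tfrac12)_1+h(\tfrac12)_2-h(0)_2-\tfrac12\big)\ :\ {!}_4(\mathbf R\multimap\mathbf R\otimes\mathbf R)\multimap\mathbf R .$$
By Lemma 5, it is at observational distance $0$ from $\lambda h.0$. But it sends the non-expansive map $x\mapsto(\max(x,\frac12),\min(x,\frac12))$ to $\frac12$. So the model of all non-expansive maps is not fully abstract. The offending map is an instance of the conditional swap, which Reed and Pierce [18] add as a primitive.

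## 5 Inventories and Feedback

In Sections 5–7, $J=[0,1]$, and types are finitely graded. Terms may still use infinite grades internally. Define the *size* of atoms and bundles by
$$\omega(\mathbf R)=1,\qquad\omega(A)=1+\max_l\big(\omega(P_l)+\omega(Q_l)\big),\qquad\omega\Big(\bigotimes_j{!}_{r_j}A_j\Big)=\sum_jr_j\,\omega(A_j).$$
By induction, $D_\tau$ has diameter at most $\omega(\tau)$. The outer grades of a bundle $P$ sum to at most $\omega(P)$.

**Lemma 7.** *For positive rationals $\lambda_1,\dots,\lambda_n$ with sum $1$, there is a term $x_1:_{\lambda_1}\tau,\dots,x_n:_{\lambda_n}\tau\vdash\mathrm{avg}:\tau$ with $\mathrm{avg}(x,\dots,x)=x$.*

*Proof.* Use $\sum_j\lambda_jx_j$ at $\mathbf R$, and work componentwise at the other types. At function types take $\lambda z.\,\mathrm{avg}(x_1z,\dots,x_nz)$, where $z$ has budget $\sum_j\lambda_j=1$. ∎

The next lemma is a definable form of McShane's extension theorem [15]. Its proof is the usual lattice argument.

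**Lemma 8.** *Let $I$ be a non-empty finite set, $\gamma\in D_\Gamma^I$, $y\in[0,1]^I$ and $\epsilon\ge0$. Suppose that $y_i-y_j\le d(\gamma_i,\gamma_j)+\epsilon$ for all $i,j$. For every $\epsilon'>\epsilon$ there is a term $\Gamma\vdash M:\mathbf R$ with $|M\gamma_i-y_i|\le\epsilon'$ for all $i$.*

*Proof.* Put $\delta=(\epsilon'-\epsilon)/2$. For each pair $i,j$, Lemma 3 gives $C$ and $q$ with
$$(C\gamma_i-C\gamma_j)/q>y_i-y_j-\epsilon-\delta .$$
Choose a rational $a$ with $y_i\le a+C\gamma_i/q\le y_i+\delta$, and put $M_{ij}=\mathrm{cl}(a+C/q)$. This term has environment $\Gamma$, and satisfies $M_{ij}\gamma_i\ge y_i$ and $M_{ij}\gamma_j\le y_j+\epsilon'$. Take $M=\max_i\min_jM_{ij}$. ∎

Fix a non-empty finite set $I$, to be thought of as a set of test runs. A *good* over $I$ is an atom $A$ together with a family $c\in D_A^I$. An *inventory* is a finite formal sum of goods with non-negative rational coefficients. For $P=\bigotimes_j{!}_{r_j}A_j$, a family $u\in D_P^I$ has the inventory
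$$[u]=\sum_jr_j\,c^j,$$
where $c^j$ is the family of $j$-th components of $u$. Every inventory has this form.

For $u\in D_P^I$ and $v\in D_Q^I$, define the *conversion error*
$$e([u],[v])=\inf_{F\in D_{P\multimap Q}}\ \max_{i\in I}\ d(Fu_i,v_i).$$
This depends only on the two inventories. Indeed, if $[u]=[u']$, then one closed term sends every $u_i$ to $u'_i$. It averages the components that carry the same good, with weights proportional to their grades, and then copies the average. Composing with such terms does not increase the error.

**Lemma 9.** *The conversion error has the following properties.*

1. *$e(\mu,0)=e(\mu,\mu)=0$, $\ e(w\mu,w\nu)\le w\,e(\mu,\nu)$ for $w\in\mathbb Q_{>0}$, and $e(\mu+\mu',\nu+\nu')\le e(\mu,\nu)+e(\mu',\nu')$.*
2. *$e(\mu,\nu)\le e(\mu+\zeta,\nu+\zeta)$.*
3. *If $\nu-\mu=\sum_t(\nu_t-\mu_t)$, a finite sum, then $e(\mu,\nu)\le\sum_te(\mu_t,\nu_t)$.*

*Proof.* (1) Use weakening, the identity, promotion, and the tensor product of terms.

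(2) Write $\mu=[u]$, $\nu=[v]$ and $\zeta=[z]$, with $z\in D_Z^I$. Suppose that $F:P\otimes Z\multimap Q\otimes Z$ sends every $(u_i,z_i)$ to within $\epsilon$ of $(v_i,z_i)$. Choose any closed term $s_0:Z$, and define
$$\begin{aligned}G=\lambda p.\ &\mathbf{let}_{1/n}\,(q_1,s_1)=F(p,s_0)\ \mathbf{in}\ \cdots\\&\mathbf{let}_{1/n}\,(q_n,s_n)=F(p,s_{n-1})\ \mathbf{in}\ \mathrm{avg}(q_1,\dots,q_n),\end{aligned}$$
with equal weights in the average. Each $q_k$ and $s_k$ is used with budget at most $1/n$, and $p$ with budget $1$. So $G:P\multimap Q$.

Run $G$ on $u_i$. By Lemma 2,
$$d(q_k,v_i)+d(s_k,z_i)\le d(s_{k-1},z_i)+\epsilon .$$
Summing over $k$ gives $\sum_kd(q_k,v_i)\le\omega(Z)+n\epsilon$. By Lemmas 2 and 7, $d(Gu_i,v_i)\le\epsilon+\omega(Z)/n$. Let $n$ tend to infinity.

(3) Put $\zeta=\sum_t\mu_t$, so that $\nu+\zeta=\mu+\sum_t\nu_t$. Apply (1), and then (2). ∎

Part (3) allows a conversion to consume goods before they have been produced. The underlying idea, amortizing a borrowed resource over many rounds, is familiar from resource theories [8] and continuous Petri nets [7]. The inequality in (2) also appears in the construction of the trace on metric cpos in [6].

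## 6 Computing the Observational Metric

**Theorem 10.** *Let $J=[0,1]$. There are algorithms which, given a finitely graded type $\tau$ and a rational $\eta>0$,*

1. *output a finite set of closed terms that is an $\eta$-net of all closed terms of type $\tau$ for $d^{\mathrm{obs}}$;*
2. *given closed terms $M,N:\tau$, output $d^{\mathrm{obs}}(M,N)$ to within $\eta$.*

### 6.1 The Algorithm, Informally

Enumerating arguments approximates a distance from below. The difficulty is to know when to stop, and for this we need a net of the *definable* maps $P\multimap Q$.

Given nets of $P$ and $Q$, there are finitely many candidate tables. We must recognize those that some term approximately realizes. Such a term may make any number of calls in sequence, and nest abstractions to any depth.

We treat the two problems separately. After rounding to the nets, there are finitely many kinds of call. By Lemma 9, only the total weight of each kind matters, and these weights are the unknowns of a linear program. As for nesting, we cut it off at depth $k$. Each abstraction uses up part of the size $\omega$, and we will see that the resulting error is $O(1/k)$.

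### 6.2 The Algorithm, Formally

Fix an atom $A_0=P_0\multimap Q_0$, and let $\mathcal T$ be the finite set of atoms occurring properly in it. Assume that both algorithms are available on $\mathcal T$, and hence on bundles over $\mathcal T$. Let $K$ be the largest size of an atom in $\mathcal T\cup\{A_0\}$, so that $K\ge1$.

Fix a rational $\eta>0$, and compute an $\eta$-net $\mathcal N_A$ for each $A\in\mathcal T$. We take $\mathcal N_{\mathbf R}$ to consist of rationals. We may assume that distinct terms of a net have distinct values. To arrange this, go through an $\eta/2$-net. Drop a term if it is found to be within $\eta/2$ of a term already kept, and keep it if it is found to be at positive distance from all of them.

For a bundle $P$, let $\mathcal N_P$ be the product of the nets of its atoms. If $P$ belongs to a port of an atom in $\mathcal T\cup\{A_0\}$, this is a $K\eta$-net. We also compute rational approximations $\tilde d$ of distances between closed terms, with
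$$d\le\tilde d\le d+\eta .$$

A *net good* over $I$ is a family in $\mathcal N_A^I$, for some $A\in\mathcal T$. There are finitely many. We now consider triples $(\mu,\nu,\epsilon)$, where $\mu,\nu$ are inventories of net goods and $\epsilon\in\mathbb Q_{\ge0}$.

By induction on $k$, and for all $I$ at once, we define the *trades of level $k$* and a set $\mathcal C_k(I)$. Below, $w$ ranges over $\mathbb Q_{\ge0}$. The trades are the following triples.

- **Discard.** Any triple $(\mu,0,\epsilon)$.
- **Guess.** $(0,\,wc,\,wK)$, for a net good $c$.
- **Call.** For a net good $f$, a port $l$ of its atom, $p\in\mathcal N_{P_l}^I$ and $q\in\mathcal N_{Q_l}^I$, the triple
$$\big(w(f+[p]),\ w[q],\ w\max_i\tilde d(f_i\cdot_lp_i,\,q_i)\big).$$
- **Scalar.** $(\mu,wy,\epsilon)$, for a net good $y$ of type $\mathbf R$, provided that for all $i,j\in I$,
$$w(y_i-y_j)\le\epsilon+\sum_c\mu(c)\big(\tilde d(c_i,c_j)-\eta\big).$$
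- **Abstraction**, for $k\ge1$. Let $g$ be a net good whose atom has ports. For each port $l$, put $I_l=I\times\mathcal N_{P_l}$, choose $q^l\in\mathcal N_{Q_l}^{I_l}$, and put
$$\delta_l=2K\eta+\max_{(i,p)\in I_l}\tilde d(g_i\cdot_lp,\,q^l_{i,p}).$$
Then $(\mu,wg,\epsilon)$ is a trade provided that, for every $l$,
$$\big(\mu^{\uparrow}+w[\pi],\ w[q^l],\ \epsilon-w\delta_l\big)\in\mathcal C_{k-1}(I_l).$$
Here $\pi_{i,p}=p$, and $\mu^\uparrow$ is $\mu$ with each good reindexed along $I_l\to I$.

The set $\mathcal C_k(I)$ consists of the triples $(\mu,\nu,\epsilon)$ such that
$$\nu-\mu=\sum_t(\nu_t-\mu_t)\quad\text{and}\quad\epsilon=\sum_t\epsilon_t$$
for finitely many trades $(\mu_t,\nu_t,\epsilon_t)$ of level $k$ over $I$. It is closed under sums, scaling, and cancellation of a common summand of $\mu$ and $\nu$. By discarding, it is also closed under increasing $\mu$ and $\epsilon$.

**Lemma 11.** *Membership in $\mathcal C_k(I)$ is decidable.*

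*Proof.* We show by induction on $k$ that $\mathcal C_k(I)$ is defined by a computable system of homogeneous rational linear inequalities with existentially quantified variables. There are finitely many choices for the kind of a trade and for the data $c,f,l,p,q,y,g,q^l$. For each choice, the trades form a set defined by such a system. This set contains zero and is closed under sums. So it suffices to use one trade for each choice. ∎

**Lemma 12 (Soundness).** *If $(\mu,\nu,\epsilon)\in\mathcal C_k(I)$, then $e(\mu,\nu)\le\epsilon$.*

*Proof.* We use induction on $k$. By Lemma 9(3), it suffices to consider trades. The claim is trivial when $\nu=0$. By scaling we may otherwise assume $w=1$.

A guess is realized by any closed term, since diameters are at most $K$. A call is realized by application or projection. A scalar trade is realized by Lemma 8, since $\tilde d-\eta\le d$.

For an abstraction, write $\mu=[u]$ with $u\in D_\Gamma^I$, and let $\epsilon'>\epsilon$. The family $(u_i,p)$ over $I_l$ has inventory $\mu^\uparrow+[\pi]$. By induction, there is a term $\Gamma,\vec x:P_l\vdash M_l:Q_l$ with
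$$d\big(M_l(u_i,p),\,q^l_{i,p}\big)\le\epsilon'-\delta_l\qquad\text{for all }(i,p)\in I_l .$$
Hence $d(M_l(u_i,p),\,g_i\cdot_lp)\le\epsilon'-2K\eta$ for $p\in\mathcal N_{P_l}$. Both arguments of $d$ are non-expansive in $p$. So this distance is at most $\epsilon'$ for all $p\in D_{P_l}$. The term $\langle\lambda\vec x.M_l\rangle_l$ therefore sends every $u_i$ to within $\epsilon'$ of $g_i$. ∎

For $x\in D_A$ with $A\in\mathcal T$, choose $\lfloor x\rceil\in\mathcal N_A$ within $\eta$ of $x$, with $\lfloor x\rceil=x$ on the net. This choice need not be computable. Extend it componentwise to tuples and families.

Write $\langle u\rangle=[\lfloor u\rceil]$. For a family of environments we write $\langle\gamma\rangle_\Gamma$, to show which budgets are used. This inventory is linear in $\Gamma$. Finally, put
$$\theta_k=5K\eta+\frac K{k+1}.$$

**Lemma 13 (Completeness).** *Let $\Gamma\Vdash X:\tau$ be a normal form with finite budgets, where the atoms of $\Gamma$ and $\tau$ are in $\mathcal T$. For all $k$, $I$ and $\gamma\in D_\Gamma^I$,*
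$$\Big(\langle\gamma\rangle_\Gamma,\ \langle X\gamma\rangle,\ \theta_k\big(\omega(\Gamma)+\omega(\tau)\big)\Big)\in\mathcal C_k(I).$$

*Proof.* We use induction on $X$. Put $\mu=\langle\gamma\rangle_\Gamma$.

*Scalar.* Let $y=\lfloor X\gamma\rceil$. By Lemma 2,
$$y_i-y_j\le2\eta+d(\gamma_i,\gamma_j)\le2\eta+\sum_c\mu(c)\big(\tilde d(c_i,c_j)+2\eta\big).$$
The coefficients of $\mu$ sum to at most $\omega(\Gamma)$. So $(\mu,y,\epsilon)$ is a scalar trade whenever $\epsilon\ge2\eta+3\eta\,\omega(\Gamma)$. This holds for $\epsilon=\theta_k(\omega(\Gamma)+1)$.

*Tuple.* Add the triples for the components, multiplied by their grades, and discard the rest of $\mu$.

*Call.* We use the notation of the rule, with $f:A$. Put $f_i=\gamma_i(f)$, $p_i=T\gamma_i$ and $q_i=f_i\cdot_lp_i$. Then
$$\tilde d\big(\lfloor f_i\rceil\cdot_l\lfloor p_i\rceil,\ \lfloor q_i\rceil\big)\le2\eta+2K\eta\le\theta_k .$$
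Add the following three triples:

- $w$ times the triple for $T$;
- the call trade of weight $w$ for $\lfloor f\rceil,\lfloor p\rceil,\lfloor q\rceil$;
- the triple for $E$ at the family $(\gamma_i,q_i)$.

The inventories $w\langle p\rangle$ and $w\langle q\rangle$ cancel. What is consumed is $\langle\gamma\rangle_{\Xi+w(\Delta+1_f)}$, which is at most $\mu$. The total error is at most
$$\theta_k\Big(\omega(\Xi)+w\big(\omega(\Delta)+\omega(P_l)+1+\omega(Q_l)\big)+\omega(Q)\Big).$$
Since $\omega(P_l)+1+\omega(Q_l)\le\omega(A)$, this is at most $\theta_k(\omega(\Gamma)+\omega(Q))$.

*Abstraction.* Put $g=\lfloor X\gamma\rceil$ and $\Omega=\omega(\Gamma)+\omega(\tau)\ge1$. If $\Omega\ge k+1$, then $K\le\theta_k\Omega$, so we guess $g$ and discard $\mu$.

Otherwise $k\ge1$ and $(\Omega-1)/k\le\Omega/(k+1)$. Put $q^l_{i,p}=\lfloor E_l(\gamma_i,p)\rceil$. Then
$$\delta_l\le2K\eta+2\eta+K\eta\le5K\eta .$$
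We have $\omega(\Gamma)+\omega(P_l)+\omega(Q_l)\le\Omega-1$. So the induction hypothesis for $E_l$, at level $k-1$ and over $I_l$, gives
$$\big(\mu^\uparrow+[\pi],\ [q^l],\ \theta_{k-1}(\Omega-1)\big)\in\mathcal C_{k-1}(I_l).$$
Moreover,
$$\theta_{k-1}(\Omega-1)+5K\eta=5K\eta\,\Omega+K\,\frac{\Omega-1}k\le\theta_k\Omega .$$
Hence $(\mu,g,\theta_k\Omega)$ is an abstraction trade. ∎

*Proof of Theorem 10.* We define both algorithms by recursion on types, using Proposition 4. At $\mathbf R$, take a rational grid and evaluate terms. At bundles and at $\&$, work componentwise.

At $A_0=P_0\multimap Q_0$, distances are obtained by maximizing over a net of $P_0$. Using an $\eta$-net causes an error of at most $2\eta$, by Lemma 2. It remains to compute a net of $A_0$.

Choose $\eta$ and $k$, and put $\epsilon=K\theta_k$. Let $I=\mathcal N_{P_0}$, and let $\pi$ be the identity family. *Accept* a table $q\in\mathcal N_{Q_0}^I$ if
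$$([\pi],[q],\epsilon)\in\mathcal C_k(I).$$
This is decidable by Lemma 11. For each accepted table, search through the closed terms for $F_q:A_0$ with $d(F_q\,p,q_p)<2\epsilon$ for all $p\in I$. The condition is semi-decidable, and the search succeeds by Lemma 12. Output the terms $F_q$.

Let $F:A_0$ be any closed term. Apply Lemma 13 to a normal form of $\vec x:P_0\vdash F\vec x:Q_0$. Since $\omega(P_0)+\omega(Q_0)\le K$, the table $q_p=\lfloor Fp\rceil$ is accepted. On $I$, the terms $F$ and $F_q$ differ by at most $K\eta+2\epsilon$. Therefore
$$d(F,F_q)\le3K\eta+2K\theta_k .$$
We choose $\eta$ and $k$ so that this bound is below the requested precision. ∎

## 7 An Effective Fully Abstract Model

Let $\overline D_\tau$ be the metric completion of $D_\tau$, with points at distance $0$ identified. By Lemma 2, every term between finitely graded types extends uniquely to the completions. An element of $\overline D_{\sigma\multimap\tau}$ is thus a non-expansive map $\overline D_\sigma\to\overline D_\tau$.

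To say which maps occur, call a *strategy* a normal form whose scalar leaves are arbitrary non-expansive functions $\overline D_\Gamma\to[0,1]$.

**Theorem 14.** *The finitely graded types, with hom-spaces $\overline D_{\sigma\multimap\tau}$, form a symmetric monoidal closed category enriched in metric spaces. It has the following properties.*

1. *It is fully abstract: the distance between the denotations of $M$ and $N$ is $d^{\mathrm{obs}}(M,N)$.*
2. *It is effectively presented. Uniformly in $\tau$, the space $\overline D_\tau$ is compact and has a dense sequence with computable distances and computable nets. Composition is computable on these sequences.*
3. *The space $\overline D_{P\multimap Q}$ is the closure, in the supremum metric, of the maps $\overline D_P\to\overline D_Q$ denoted by strategies.*

*Proof.* The categorical operations are definable, hence non-expansive, and they extend to the completions. Their equations persist by density. Part (1) is Proposition 4. Part (2) is Theorem 10, with the closed terms as the dense sequence.

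For (3), the space $\overline D_{P\multimap Q}$ is complete and carries the supremum metric. Its dense subset of terms consists of strategies, by Proposition 1.

Conversely, let $h:\overline D_\Gamma\to[0,1]$ be non-expansive. Apply Lemma 8 to the values of $h$ on an $\eta$-net, with $\epsilon=0$ and $\epsilon'=\eta$. We get a term within $3\eta$ of $h$ everywhere. The rules (abs), (tuple) and (call) preserve uniform limits, because all weights and budgets are finite. By induction, every strategy denotes a uniform limit of terms. ∎

A strategy from $P$ to $Q$ mentions only atoms occurring in $P$ and $Q$. So part (3) defines the model by induction on types, with no reference to contexts or primitives. In particular, the model does not depend on $S$.

Nets also make extensionality into a finitary rule. Consider judgements $M\approx_\epsilon N:\tau$ between closed terms, with $\epsilon\in\mathbb Q_{>0}$, and the following rules.

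- At $\mathbf R$, the axioms are the judgements with $|M-N|<\epsilon$. They form a recursively enumerable set.
- At $\bigotimes_j{!}_{r_j}A_j$, from $M_j\approx_{\epsilon_j}N_j$ for all components, infer $M\approx_\epsilon N$ for any $\epsilon\ge\sum_jr_j\epsilon_j$.
- At an atom with ports, from $M\cdot_lp\approx_\epsilon N\cdot_lp$ for every port $l$ and every $p$ in the computed $\eta$-net of $P_l$, infer $M\approx_{\epsilon+2\eta}N$.

**Corollary 15.** *At finitely graded types, $d^{\mathrm{obs}}(M,N)=\inf\{\epsilon: M\approx_\epsilon N\text{ is derivable}\}$.*

*Proof.* The rules are sound by Lemma 2 and Proposition 4. By induction on types, every $\epsilon>d(M,N)$ is derivable. ∎

## 8 The Limits of Computability

*Finitary PCF* is the simply typed $\lambda$-calculus over a type $\mathbf B$, with two Booleans, a constant $\bot$, and a conditional. We write the Booleans as $1$ and $2$, and interpret terms by monotone functions over the flat order $\{\bot,1,2\}$. The type $\mathbf B$ has order $0$.

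**Theorem 16 (Loader [13]).** *The following problem is undecidable. The input consists of types $\sigma_1,\dots,\sigma_n$ of order at most $2$, closed terms $a_{ij}:\sigma_j$, and Booleans $b_i$, for $1\le i\le m$. The question is whether some closed term $X$ satisfies $X\,a_{i1}\cdots a_{in}=b_i$ for all $i$.*

These are the systems to which Loader reduces string rewriting; see also the account in [3]. His arguments $a_{ij}$ are constants, codes of words, which have order $1$, and codes of rewrite rules, which have order $2$.

**Theorem 17.** *It is undecidable whether $d^{\mathrm{obs}}(M,N)=0$ in each of the following settings.*

- (a) *$J=\mathbb R$, the type is built from $\mathbf R$, $\otimes$ and $\multimap$ only, and the distance is promised to be $0$ or $\infty$.*
- (b) *$J=[0,1]$, infinite grades are allowed, and the distance is promised to be $0$ or $1$.*
- (c) *$J=[0,1]$, and the type is finitely graded.*

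*In (a) and (b), no recursively enumerable set of true upper bounds has $d^{\mathrm{obs}}$ as its infimum. Hence no fully abstract model has computable distances between denotations of terms.*

### 8.1 Booleans as Switches

Put $\kappa=1$ in (a) and (c), and $\kappa=\infty$ in (b). For a PCF type $\sigma=\sigma_1\to\dots\to\sigma_n\to\mathbf B$, put
$$\sigma^\bullet=\big({!}_\kappa\sigma_1^\bullet\otimes\dots\otimes{!}_\kappa\sigma_n^\bullet\otimes\mathbf R\big)\multimap\mathbf R\otimes\mathbf R .$$
We write $F(\vec U;x)_v$ for the $v$-th output of $F$, and think of $x$ as a signal to be sent to one of two wires. The *gain* $g_v(F,\vec U)$ is the Lipschitz constant of $x\mapsto F(\vec U;x)_v$ on $D_{\mathbf R}$. By Lemma 5, $g_1+g_2\le1$ for definable $F$ and $\vec U$.

In (a) and (b), "for all signals" means for all non-negative $x\in D_{\mathbf R}$. In (c), it means for all sufficiently small such $x$, with a threshold that may depend on the other arguments.

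A definable $F$ *represents* a monotone function $\varphi$ if, whenever each $U_j$ represents $\psi_j$, we have for all signals
$$F(\vec U;x)_v=\begin{cases}x&\text{if }\varphi(\vec\psi)=v,\\0&\text{otherwise.}\end{cases}$$

When $\kappa=1$, we control budgets by *rescaling*. Given $\Gamma,x:_1\mathbf R\vdash E:\mathbf R\otimes\mathbf R$ and an integer $L\ge1$, form
$$\mathbf{let}_{1/L}\,(y_1,y_2)=E[\mathrm{cl}(Lx)/x]\ \mathbf{in}\ (y_1/L,\ y_2/L).$$
This term has environment $\frac1L\Gamma,\ x:_1\mathbf R$. Rescaling does not increase gains, and it preserves the behaviour on signals required above.

**Lemma 18.** *From a closed PCF term $a:\sigma$ one can compute a closed term $a^\bullet:\sigma^\bullet$ that represents it.*

*Proof.* We translate long normal forms of type $\mathbf B$ to terms of type $\mathbf R\otimes\mathbf R$. The signal $x$ has budget $1$, and the other variables have budget $\kappa$.

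The constants $1,2,\bot$ become $(x,0)$, $(0,x)$, $(0,0)$. An application $f(\lambda\vec y.t_1)\cdots(\lambda\vec y.t_n)$ becomes
$$f(\lambda\vec y\,x.t_1^\bullet,\dots,\lambda\vec y\,x.t_n^\bullet;\,x).$$
A conditional sends $x$ through its condition, sends the two outputs through the respective branches, and adds the results wire by wire. If $\kappa=1$, we rescale after each step to restore the budgets. Representation follows by induction. ∎

An arbitrary term need not behave like a switch: it can divide the signal, or attenuate it. We therefore guard the inputs of Loader's problem.

Let $a:\sigma_1\to\dots\to\sigma_n\to\mathbf B$ be closed and of order at most $2$, so that $\sigma_j=\mathbf B^{k_j}\to\mathbf B$. A *fact* is a triple $(j,p,o)$ with $p\in\{\bot,1,2\}^{k_j}$ and $o\in\{1,2\}$. A tuple $\vec\psi$ of monotone functions *satisfies* it if $\psi_j(p)=o$. A set $c$ of facts is a *$v$-certificate* if $a(\vec\psi)=v$ for all $\vec\psi$ satisfying $c$. The certificates can be listed effectively.

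With $\vec U$ as free variables, the *filter* of a fact is $y\mapsto U_j(p^\bullet;y)_o$. Let $\mathrm{pass}_c$ be a composite in which the filter of each fact of $c$ occurs four times. Define
$$\mathrm{out}_v(y)=\max_{c\text{ a $v$-certificate}}\ \mathrm{pass}_c\big(a^\bullet(\vec U;y)_v\big),$$
which is $0$ if there is no $v$-certificate, and
$$a^\sharp(\vec U;x)=\mathbf{let}_1\,(y_1,y_2)=a^\bullet(\vec U;x)\ \mathbf{in}\ \big(\mathrm{out}_1(y_1),\mathrm{out}_2(y_2)\big).$$
The signal has budget $1$, because the arguments of $\max$ share their environment. If $\kappa=1$, we rescale, if needed, until every $U_j$ has budget at most $\frac12$. For a constant $p$, no rescaling is needed, and $p^\sharp$ and $p^\bullet$ have the same value.

**Lemma 19.** *The closed term $a^\sharp:\sigma^\bullet$ has the following properties, for definable arguments.*

1. *It represents $a$.*
2. *If $\kappa=1$, then $|a^\sharp(\vec U;x)_v-a^\sharp(\vec U';x)_v|\le\frac12\sum_jd(U_j,U'_j)$.*
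3. *Put $s_v=g_v(a^\sharp,\vec U)$. Let $\lambda_1,\lambda_2\in[0,1]$, and suppose that $H=s_1\lambda_1+s_2\lambda_2>\frac12$. Then there are $v$ and a $v$-certificate $c$ with*
$$\lambda_v\ge H\qquad\text{and}\qquad\sum_{(j,p,o)\in c}\big(1-g_o(U_j,p^\bullet)\big)\le1-H .$$

*Proof.* (1) Let $\vec U$ represent $\vec\psi$. A filter passes a signal unchanged if its fact is satisfied, and returns $0$ otherwise. If $a(\vec\psi)\ne v$, then wire $v$ carries $0$ throughout. If $a(\vec\psi)=v$, then the set of all facts satisfied by $\vec\psi$ is a $v$-certificate, by monotonicity. It passes the signal, and every other certificate returns the signal or $0$.

(2) This follows from Lemma 2.

(3) Put $t_v=g_v(a^\bullet,\vec U)$, and suppose by symmetry that $t_1\ge t_2$. By construction,
$$s_v\le t_v^2\ \max_{c\text{ a $v$-certificate}}\ \prod_{(j,p,o)\in c}g_o(U_j,p^\bullet)^4 .$$
Since $t_1+t_2\le1$, we get $s_2\le\frac14$ and $s_1+2s_2\le t_1^2+2t_1t_2\le1$. Therefore
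$$H\le s_1\lambda_1+(1-s_1)\tfrac12 .$$
The right side is a convex combination of $\lambda_1$ and $\frac12$, so $\lambda_1\ge H$. It also follows that $(1-s_1)/2\le1-H$. Moreover, $s_1\ge H-s_2>\frac14$.

Take a $1$-certificate $c$ attaining the maximum above, and let $\epsilon$ be the sum in the statement. Then $s_1\le\exp(-4\epsilon)$. By convexity, $-\ln s\le2(1-s)$ on $[\frac14,1]$. Hence $\epsilon\le(1-s_1)/2\le1-H$. ∎

### 8.2 Extracting a Sequential Program

Let $\Theta$ be a PCF environment of variables of order at most $2$. Consider a computation $\Gamma\Vdash E:\mathbf R\otimes\mathbf R$. Suppose that $\Gamma$ consists of the variables of $\Theta$, at their translated types, and of variables of type $\mathbf R$, which we call *scalar*.

A *test* is a pair $(\rho,v)$, where $\rho$ assigns closed PCF terms to $\Theta$, and $v\in\{1,2\}$. Write $\rho^\sharp$ for the assignment of the corresponding guarded terms. For a scalar variable $z$ of finite budget $b>0$, the *score* of the test at $(E,z)$ is
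$$\frac1b\ \sup_{\xi,\xi'}\ \frac{|E(\rho^\sharp,\xi)_v-E(\rho^\sharp,\xi')_v|}{|\xi_z-\xi'_z|}.$$
Here $\xi,\xi'$ assign elements of $D_{\mathbf R}$ to the scalar variables and differ exactly at $z$. Scores lie in $[0,1]$ by Lemma 2. When $b=0$, we let the score be $0$.

**Lemma 20.** *Let $(\rho_i,v_i)_{i\in I}$ be a finite family of tests, with scores $G_i$ at $(E,z)$. If $\sum_i(1-G_i)<\frac12$, then there is a PCF term $\Theta\vdash t:\mathbf B$ with $t\rho_i=v_i$ for all $i$.*

*Proof.* We use induction on $E$. We may assume that $I$ is non-empty. Every score then exceeds $\frac12$, and $b>0$.

Suppose that $E$ is a tuple. Its two components give $z$ budgets with $b_1+b_2\le b$, and $G_i\le b_{v_i}/b$. So all the $v_i$ are equal, and a constant $t$ suffices.

Otherwise,
$$E=\mathbf{let}_w\,(y_1,y_2)=f(V_1,\dots,V_n;M)\ \mathbf{in}\ E',\qquad f\in\Theta .$$
Let $z$ have budget $b'$ in $E'$, budget $\delta$ in $M$, and total budget $\beta$ in the $V_j$. Then
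$$b\ge b'+w\delta+w\kappa\beta .$$
If $\delta=\beta=0$, then $y_1,y_2$ do not depend on $z$. The scores at $(E',z)$ are at least the $G_i$, and induction applies. So assume that $\delta+\beta>0$. Then $w$ is finite, and $\beta=0$ unless $\kappa=1$.

Let $\lambda^i_0,\lambda^i_1,\lambda^i_2$ be the scores of test $i$ at $(E',z)$, $(E',y_1)$ and $(E',y_2)$. For each $i$, choose a pair $\xi,\xi'$ whose normalized difference quotient $G'_i$ is close to $G_i$, so that $\sum_i(1-G'_i)<\frac12$. Put
$$\vec U^i=\vec V(\rho_i^\sharp,\xi),\qquad s^i_u=g_u\big(\rho_i(f)^\sharp,\vec U^i\big),\qquad H_i=s^i_1\lambda^i_1+s^i_2\lambda^i_2\in[0,1].$$

Pass from $\xi$ to $\xi'$, changing first the signal $M$ and then the arguments $\vec V$. By Lemmas 2 and 19(2), the value of $y_u$ changes by at most $(s^i_u\delta+\beta/2)\,|\xi_z-\xi'_z|$. Now change $z,y_1,y_2$ one at a time in $E'$. This gives
$$b\,G'_i\le b'\lambda^i_0+w\delta\,H_i+\frac{w\beta}2\lambda^i_1+\frac{w\beta}2\lambda^i_2 .$$
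The four coefficients do not depend on $i$, and their sum is at most $b$. By averaging, at least one of
$$\sum_i(1-\lambda^i_0),\qquad\sum_i(1-\lambda^i_1),\qquad\sum_i(1-\lambda^i_2),\qquad\sum_i(1-H_i)$$
is less than $\frac12$. In the first three cases, the induction hypothesis for $E'$ gives $t$.

In the last case, apply Lemma 19(3) to each test. We obtain a Boolean $u_i$ and a $u_i$-certificate $c_i$ for $\rho_i(f)$. We use these to build the branches and the arguments of a call to $f$.

*The branches.* For $u=1,2$, the tests with $u_i=u$ satisfy $\sum(1-\lambda^i_u)<\frac12$. Induction at $(E',y_u)$ gives a PCF term $r_u$ that passes all these tests.

*The arguments.* Each $V_j$ has the form $\lambda\vec z\,x.E_j$, where the variables $\vec z$ have type $\mathbf B^\bullet$ and $x$ has budget $1$. For each $i$ and each fact $(j,p,o)\in c_i$, consider the test $\big((\rho_i,\vec z\mapsto p),\,o\big)$. Its score at $(E_j,x)$ is at least $g_o(U^i_j,p^\bullet)$. So the sum of $1-\text{score}$ over these tests is at most $\sum_i(1-H_i)<\frac12$. Induction gives a PCF term $\Theta,\vec z\vdash t_j:\mathbf B$ that passes all of them.

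Let $t$ evaluate $f(\lambda\vec z.t_1)\cdots(\lambda\vec z.t_n)$ and continue with $r_u$ when the result is $u$. Under $\rho_i$, the arguments of $f$ satisfy $c_i$. So the call returns $u_i$, and $t$ returns $v_i$. ∎

*Proof of Theorem 17.* Take an instance of Theorem 16, and let $\sigma$ be the type of $X$. Put $x^+=\max(0,x)$, and define
$$W(F,x)=\max\Big(0,\ \mathrm{cl}\Big(x^+-2\sum_{i=1}^m\big(x^+-F(\vec a_i^{\,\sharp};x^+)_{b_i}+F(\vec a_i^{\,\sharp};0)_{b_i}\big)\Big)\Big).$$
The clipped expression is a single affine primitive. The term $W$ has type $({!}_{4m}\sigma^\bullet\otimes{!}_{4m}\mathbf R)\multimap\mathbf R$. We compare it with the constant function $0$.

For definable $F$, the $i$-th summand is at least $x^+\big(1-g_{b_i}(F,\vec a_i^{\,\sharp})\big)\ge0$. In particular, $0\le W(F,x)\le x^+$.

Suppose that $X$ solves the instance. By Lemmas 18 and 19(1), $W(X^\bullet,x)=x$ for all signals. So the distance from $W$ to $0$ is $\infty$ in (a), $1$ in (b), and positive in (c).

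Conversely, suppose that the distance is positive. By Proposition 4, $W(F,x)>0$ for some definable $F$ and $x$. Then
$$\sum_i\big(1-g_{b_i}(F,\vec a_i^{\,\sharp})\big)<\tfrac12 .$$
Apply Lemma 20 to the body of a normal form of $F$, with $z$ its signal and with the tests $(\vec a_i,b_i)$. Abstracting the resulting PCF term gives a solution.

In (a), dividing $W$ by $4m$ removes the exponentials from its type, and the distance remains $0$ or $\infty$.

Finally, the solvable instances form a recursively enumerable set, so the unsolvable ones do not. In (a) and (b), an instance is unsolvable exactly when its distance is below $\frac12$. This rules out an enumerable complete set of upper bounds. ∎

## 9 Conclusion

We have located the boundary of computability for the observational metric of the terminating, sum-free core of Fuzz. With bounded numbers and finite grades, the programs of each type form an effectively totally bounded space. Their distances can be computed and proved, and they have an effective fully abstract model. Dropping either bound lets budgets encode finitary PCF with an undecidable gap. When both bounds are kept, the encoding survives on small signals. This is why equivalence stays undecidable while distance becomes computable.

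Our proofs use fractional grades and primitives with a single numerical output. They do not cover the strictly linear calculus of [6], or extensions with vector-valued primitives such as conditional swap. We have not treated sums or general recursion, and we make no claim of efficiency for the algorithm. It would be particularly interesting to know whether Theorem 10 extends to a probability monad, where inventories become random.
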